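\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Infinitesimally Moebius bendable hypersurfaces:\\ global classification and low dimensions}
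\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jimenez and Tojeiro classified, on an open and dense subset, the umbilic-free hypersurfaces $f\colon M^n\to\R^{n+1}$, $n\geq 5$, that have a non-trivial variation preserving the Moebius metric to first order. We extend their classification to $n\geq 4$ and make it global: the whole hypersurface belongs to one of the two classes, and for simply connected hypersurfaces the resulting condition is also sufficient. We then show that the range $n\geq 4$ is optimal. For $n=3$ we classify the examples with a double principal curvature, among which there are two new families, and we construct examples with three distinct principal curvatures that lie outside both classes and are not even conformally surface-like.
\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be a hypersurface with induced metric $g$, shape operator $A$ and mean curvature $H$. In this article hypersurfaces of $\R^{n+1}$ are smooth, connected, oriented and \emph{free of umbilical points}. The \emph{Moebius metric} and the \emph{Moebius shape operator} of $f$ are
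\be\label{eq:def}
g^*=\phi^2g\quad\mbox{and}\quad S=\phi^{-1}(A-HI),\quad\mbox{where}\quad\phi^2=\frac{n}{n-1}\|A-HI\|^2.
\ee
By a theorem of Wang \cite{Wa}, for $n\geq 3$ the pair $(g^*,S)$ determines $f$ up to Moebius transformations. The hypersurfaces that $g^*$ alone fails to determine were studied by Li, Ma and Wang \cite{LMW} for $n\geq4$, and their list was completed for $n\geq 5$ by Jimenez and Tojeiro \cite{JT2}.

We are concerned with the linearized problem, introduced in \cite{JT}. A vector field $\T$ along $f$ is an \emph{infinitesimal Moebius bending} if the Moebius metric of $f+t\T$ has vanishing derivative at $t=0$ at every point. It is \emph{trivial} if it is the restriction of a conformal Killing field of $\R^{n+1}$. The hypersurface is \emph{infinitesimally Moebius bendable} if it has such a bending that is trivial on no open subset.

Theorem 1 of \cite{JT} says that, if $n\geq 5$, an infinitesimally Moebius bendable hypersurface belongs to one of two classes on each component of an open and dense subset. The converse is proved there for simply connected members of the second class, and locally on an open and dense subset for the first. This leaves open the dimensions three and four. It also leaves open, in every dimension, whether pieces of different kinds can meet along the exceptional set. To state our results we need global versions of the two classes.

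For $\epsilon\in\{-1,0,1\}$, the product of space forms $\Q_\epsilon^3\times\Q_{-\epsilon}^{n-2}$ has a standard conformal diffeomorphism $\Phi$ onto the complement in $\R^{n+1}\cup\{\infty\}$ of a set $\Gamma$, which is a round $2$-sphere, a point or a round $(n-3)$-sphere, respectively. We call $\Phi$, composed with any Moebius transformation, a \emph{model}, and $\Gamma$ its \emph{axis}. We say that $f$ is \emph{conformally surface-like} if there is one model such that, near each point outside $f^{-1}(\Gamma)$,
$$
f=\Phi\circ(h\times\mathrm{id})
$$
for a surface $h\colon L^2\to\Q_\epsilon^3$, called a \emph{profile} of $f$. This gives rotation hypersurfaces, cylinders, and cylinders over cones, respectively.

An \emph{isothermic tensor} of a surface $h$ with shape operator $A^h$ is a traceless symmetric Codazzi tensor $D\not\equiv0$, that is, the real part of a holomorphic quadratic differential, with $\tr(A^hD)=0$; compare \cite{Ka}. Near a non-umbilical point such a tensor exists if and only if there are conformal curvature line coordinates $(u,v)$, and then it is a constant multiple of $du\,dv$. We say that $f$ has \emph{isothermic profiles} if the complement of $f^{-1}(\Gamma)$ is covered by neighborhoods as above whose profiles carry isothermic tensors that agree on overlaps up to locally constant factors. The agreement is automatic if no profile has an open set of umbilical points.

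For the second class, regard the central sphere congruence of $f$ as a map $\xi$ into the unit sphere $\Sf_{1,1}^{n+2}$ of the Lorentz space $\Les^{n+3}$. It is \emph{determined by a minimal space-like surface} if locally $\xi=s\circ\pi$, where $\pi$ is a submersion and $s\colon L^2\to\Sf_{1,1}^{n+2}$ is a minimal space-like immersion.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\R^{n+1}$, $n\geq 4$, be an infinitesimally Moebius bendable hypersurface. Then one of the following holds on the whole of $M^n$:
\begin{itemize}
\item[(i)] $f$ is conformally surface-like with isothermic profiles;
\item[(ii)] the central sphere congruence of $f$ is determined by a minimal space-like surface.
\end{itemize}
Conversely, every simply connected hypersurface as in $(i)$ or $(ii)$ is infinitesimally Moebius bendable.
\end{theorem}

Thus no new hypersurfaces appear in dimension four. This is in contrast with conformal deformations, for which Cartan \cite{Ca} found examples in $\R^5$ with four distinct principal curvatures. The global conclusion and the global converse in case $(i)$ are new also for $n\geq 5$.

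With one exception, the bending need not be assumed non-trivial on every open subset.

\begin{theorem}\label{thm:ucp}
Let $f\colon M^n\to\R^{n+1}$, $n\geq 4$, be a hypersurface that on no open subset is conformally surface-like with a minimal profile. Then an infinitesimal Moebius bending of $f$ that is trivial on some open subset is trivial. Hence, if $f$ has a non-trivial one, it satisfies $(i)$ or $(ii)$.
\end{theorem}

The exception cannot be removed; see Remark \ref{re:helicoid}.

In dimension three, Theorem \ref{thm:main} fails even locally. Given $w=w(t,x)>0$ with $w_{xx}+\epsilon w=0$, let $h_w$ be the surface of $\Q_\epsilon^3$ with fundamental forms $w^2dt^2+dx^2$ and $w\,dt^2$. Locally, these are all the surfaces for which $0$ is a simple principal curvature.

\begin{theorem}\label{thm:channel}
Let $f\colon M^3\to\R^4$ be a hypersurface with a double principal curvature at each point. If $f$ has a non-trivial infinitesimal Moebius bending, then near each point of an open and dense subset it is conformally surface-like with profile $h_w$, where one of the following holds:
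\begin{itemize}
\item[(A)] $w=\mu(t)\varphi(x)$;
\item[(B)] $w=e^{at}\varphi(x+pt)$, with $p\neq0$ and $(\varphi')^2+\epsilon\varphi^2\neq0$;
\item[(C)] $\epsilon=0$ and $w=c_1e^{at}+c_2xe^{3at}$, with $ac_1c_2\neq0$.
\end{itemize}
Here $a,p,c_1,c_2$ are constants and $\varphi''+\epsilon\varphi=0$. Conversely, all these hypersurfaces are infinitesimally Moebius bendable on simply connected domains. Those in $(A)$ satisfy $(i)$, whereas those in $(B)$ and $(C)$ satisfy neither $(i)$ nor $(ii)$ on any open subset.
\end{theorem}

For the tangent developable of a curve in $\R^3$ with arc length $s$, curvature $\kappa$ and torsion $\tau$ one has, up to signs, $dt=\tau\,ds$ and $w=(x-s)\kappa/\tau$. So for $\epsilon=0$ the family $(B)$ comes from the curves with constant torsion and $\kappa=\kappa_0e^{cs}$, and $(C)$ from those with $\tau=\tau_0/s$ and $\kappa=\kappa_0s^{-5/2}$. The simplest counterexample is the cylinder over the tangent developable of a circular helix.

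\begin{theorem}\label{thm:three}
There exist real analytic infinitesimally Moebius bendable hypersurfaces $f\colon M^3\to\R^4$ with three distinct principal curvatures that on no open subset are conformally surface-like or as in $(ii)$. They can be chosen so that the bending leaves no principal direction fixed to first order.
\end{theorem}

We do not classify the three-dimensional examples with three distinct principal curvatures.

The proof in \cite{JT} relies on the results of \cite{DJV} about conformal infinitesimal bendings, which require $n\geq5$. We work instead with the linearized Moebius structure equations. For $n=4$ their algebraic part has two additional types of solutions; one is excluded by means of the Weyl tensor, and the other splits as a sum of solutions of the usual type. The global statements come from an elliptic equation for the derivative of $S$, and from another one for a curvature sphere congruence.

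\section{The Fundamental theorem of infinitesimal Moebius bendings}

In this section $n\geq3$. We identify $\R^{n+1}\cup\{\infty\}$ with the set of null lines of $\Les^{n+3}$. Formulas \eqref{eq:def} give the same $g^*$ and $S$ if $g$ and $A$ are computed in any conformally equivalent ambient metric. The same is true if they are the induced metric of any lift of $f$ to the light cone and its shape operator for any compatibly oriented unit normal field orthogonal to the lift.

Let $F$ be the lift that induces $g^*$. Then $\xi$ is the normal field of this kind whose shape operator is $S$. We identify $X\in TM$ with $F_*X$, and write $\<\,,\,\>$ both for $g^*$ and for the Lorentz product. Let $N$ be the null normal field with $\<N,F\>=1$ and $\<N,\xi\>=0$. The structure equations are (see \cite{Wa} or Section 2 of \cite{LMW})
\be\label{eq:str}
\begin{aligned}
d_XY&=\nabla_XY+\<SX,Y\>\xi-\<\psi X,Y\>F-\<X,Y\>N,\\
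d_XF&=X,\qquad d_X\xi=-SX-\omega(X)F,\qquad d_XN=\psi X+\omega(X)\xi,
\end{aligned}
\ee
where $\nabla$ is the Levi-Civita connection of $g^*$, $\psi$ is the Blaschke tensor and $\omega$ is the Moebius form.

Set $(a\wedge b)c=\<b,c\>a-\<a,c\>b$. For an endomorphism $D$ of $TM$ and a one-form $\gamma$, set
$$
d^\nabla D(X,Y)=(\nabla_XD)Y-(\nabla_YD)X,\quad(\gamma\wedge D)(X,Y)=\gamma(X)DY-\gamma(Y)DX.
$$
The Gauss and Codazzi equations read
\be\label{eq:gc}
R(X,Y)=SX\wedge SY+\psi X\wedge Y+X\wedge\psi Y,\qquad d^\nabla S=\omega\wedge I.
\ee

We call a symmetric endomorphism $B$ a \emph{bending tensor} if
\be\label{eq:tr}
\tr B=0=\tr(SB)
\ee
and there are a symmetric endomorphism $P$ and a one-form $\eta$ such that
\begin{gather}
SX\wedge BY+BX\wedge SY+PX\wedge Y+X\wedge PY=0,\label{eq:G}\\
d^\nabla B=\eta\wedge I,\label{eq:C1}\\
d^\nabla P+\eta\wedge S+\omega\wedge B=0.\label{eq:C2}
\end{gather}
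Contracting \eqref{eq:G} and \eqref{eq:C1} gives $\tr P=0$ and
\be\label{eq:Peta}
P=\frac{1}{n-2}(SB+BS),\qquad\eta=-\frac1{n-1}\dv B.
\ee
Hence the conditions form a linear differential system for $B$ alone. The following is the counterpart, in this setting, of the fundamental theorem of \cite{DJ}.

\begin{proposition}\label{prop:fund}
The derivative $B$ of $S$ along an infinitesimal Moebius bending $\T$ is a bending tensor. It vanishes on a connected open set if and only if $\T$ is trivial there. If $M^n$ is simply connected, every bending tensor arises in this way.
\end{proposition}

\begin{proof}
Given symmetric $B$, $P$ and a one-form $\eta$, define a one-form with values in $\mathfrak{so}(\Les^{n+3})$ by
\be\label{eq:theta}
\theta(X)=\xi\wedge BX+(PX+\eta(X)\xi)\wedge F.
\ee
By \eqref{eq:str}, the components of $d\theta$ in $TM\wedge TM$, $\xi\wedge TM$ and $TM\wedge F$ vanish exactly when \eqref{eq:G}, \eqref{eq:C1} and \eqref{eq:C2} hold. The only other component is $\varpi\,\xi\wedge F$, where $\varpi$ is $d\eta$ plus terms linear in $B$ and $P$. If the first three vanish, the $\xi\wedge TM$ component of $d(d\theta)=0$ gives $\varpi\wedge dF=0$, and then $\varpi=0$ because $n\geq3$. So \eqref{eq:G}--\eqref{eq:C2} are equivalent to $d\theta=0$.

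Along $\T$, the inner products among $F$, $F_*X$, $\xi$ and $N$ are constant to first order. Hence the derivatives of these vectors are their images under a map $\Xi\colon M^n\to\mathfrak{so}(\Les^{n+3})$. Differentiating \eqref{eq:str} gives $d\Xi=\theta$, where $(B,P,\eta)$ is the derivative of $(S,\psi,\omega)$. Equations \eqref{eq:tr} follow from $\tr S=0$ and $\tr S^2=(n-1)/n$. If $B=0$, then $\Xi$ is constant by \eqref{eq:Peta}, so $\T$ is trivial. If $\T$ is trivial, then $B=0$ by the Moebius invariance of $S$.

Finally, given a bending tensor on a simply connected manifold, write $\theta=d\Xi$ and set $F_t=e^{t\Xi}F$ and $\xi_t=e^{t\Xi}\xi$. Up to terms of order $t^2$,
$$
e^{-t\Xi}d_XF_t=X,\qquad e^{-t\Xi}d_X\xi_t=-(S+tB)X-(\omega+t\eta)(X)F.
$$
To that order, $F_t$ induces $g^*$ and $\xi_t$ is a unit normal field with shape operator $S+tB$. By \eqref{eq:def} and \eqref{eq:tr}, these are, to the same order, the Moebius metric and the Moebius shape operator of the hypersurface with lift $F_t$.
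\end{proof}

The \emph{splitting tensor} of a distribution $\Delta$ is given by $C_TX=-(\nabla_XT)_{\Delta^\perp}$ for $T\in\Delta$ and $X\in\Delta^\perp$. The distribution $\Delta^\perp$ is umbilical exactly when every $C_T$ is a multiple of $I$. We write $\nabla^h$ for the connection induced on $\Delta^\perp$.

\begin{lemma}\label{le:ker}
Let $D$ be symmetric with $d^\nabla D=\gamma\wedge I$, and let $\Delta\subset\ker D$ be a subbundle of rank at least two. Then $\gamma|_\Delta=0$ and
$$
\<DX,\nabla_TT'\>=\gamma(X)\<T,T'\>,\qquad\nabla_T^hD=DC_T\quad\mbox{on }\Delta^\perp,
$$
for all $T,T'\in\Gamma(\Delta)$ and $X\in TM$. In particular, $\Delta$ is umbilical if $\Delta=\ker D$.
\end{lemma}

\begin{proof}
The two sides of $-D[T,T']=\gamma(T)T'-\gamma(T')T$ lie in $\Delta^\perp$ and in $\Delta$, so $\gamma|_\Delta=0$. For $X\in\Delta^\perp$ we have $DC_TX-(\nabla_TD)X=\gamma(X)T$, and the two formulas are the components of this equation.
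\end{proof}

By \eqref{eq:gc} and \eqref{eq:C1}, the lemma applies to $S-\lambda I$ and $B-bI$ for any functions $\lambda$ and $b$, with $\gamma=\omega-d\lambda$ and $\gamma=\eta-db$, respectively.

\section{Proof of Theorem \ref{thm:ucp}}

We begin with several facts that are also needed for Theorem \ref{thm:main}. If $S=\lambda I$ and $B=bI$ on a subspace of dimension at least two, then \eqref{eq:G} and \eqref{eq:Peta}, applied to two vectors of that subspace, give
\be\label{eq:lb}
\lambda b=0.
\ee
For $n\geq5$, the next lemma and \eqref{eq:lb} are essentially contained in \cite{DJV} and \cite{JT}.

\begin{lemma}\label{le:alg}
Let $n\geq4$, and let $B\neq0$ and $P$ be symmetric endomorphisms of $T_xM$ that satisfy \eqref{eq:tr} and \eqref{eq:G}. Then one of the following holds:
\begin{itemize}
\item[(a)] $S=\lambda I$ and $B=bI$ on a subspace $\Delta$ of dimension $n-2$, with $\lambda b=0$;
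\item[(b)] $n=4$ and, in some orthonormal basis, one of $S$, $B$ is $\diag(a,a,-a,-a)$ and the other is $\diag(a',-a',a'',-a'')$, with $aa'a''\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
In any orthonormal basis with $Se_i=s_ie_i$, equation \eqref{eq:G} gives
\be\label{eq:comp}
s_iB_{jk}+P_{jk}=0,\qquad s_iB_{jj}+s_jB_{ii}+P_{ii}+P_{jj}=0
\ee
for distinct $i,j,k$. So if $B_{jk}\neq0$, all the $s_i$ with $i\neq j,k$ are equal.

Suppose that $S$ and $B$ do not commute, say $B_{12}\neq0$ and $s_1\neq s_2$. Then $s_3=\dots=s_n=\lambda$, and we may assume $s_1\neq\lambda$. If $s_2\neq\lambda$, the preceding observation gives $B_{1k}=0$ for $k\geq3$. If $s_2=\lambda$, we achieve the same by choosing $e_2$ along the projection of $Be_1$ onto $e_1^\perp$. The observation also gives $B_{2k}=0=B_{kl}$ for distinct $k,l\geq3$. This holds for every orthonormal basis of $\Delta=\spa\{e_3,\dots,e_n\}$, so $(a)$ follows.

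Suppose now that $Be_i=b_ie_i$ for all $i$, and first let $n\geq5$. The points $z_i=(s_i,b_i)\in\R^2$ are not collinear, since $I$, $S$, $B$ are nonzero and mutually orthogonal. By \eqref{eq:comp}, for distinct indices the vectors $z_i-z_k$ and $z_j-z_l$ are orthogonal for the nondegenerate form $sb'+s'b$. Hence, whenever three of the points are not collinear, the remaining ones coincide. We may assume that $z_1,z_2,z_3$ are not collinear, so that $z_4=\dots=z_n$, and that $z_4$ is not on the line through $z_1$ and $z_2$. Then also $z_3=z_5$, and $(a)$ holds.

If $n=4$, then $P_{ii}=s_ib_i$, and \eqref{eq:comp} becomes $(s_i+s_j)(b_i+b_j)=0$. The triples $(s_1+s_j)_{j=2}^4$ and $(b_1+b_j)_{j=2}^4$ are nonzero and have disjoint supports, so one of them has a single nonzero entry. After reordering the basis, $S$ and $B$ have the forms in $(b)$, except that $a'$ or $a''$ may vanish. In that case $(a)$ holds.
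\end{proof}

Being traceless and nonzero, $S$ has rank at least two. In case $(a)$ it has rank two if $\lambda=0$, and $B$ has rank two if $b=0$.

We will use Aronszajn's theorem \cite{Ar} in the following form. Let $\mathcal L$ be a scalar elliptic operator of second order with smooth real coefficients on a connected open set. If a smooth vector-valued function $u$ locally satisfies $|\mathcal Lu|\leq C(|u|+|du|)$ and vanishes to infinite order at a point, then $u\equiv0$.

Let $\square=\tr\nabla^2$, and let $\simeq$ denote equality up to terms that are linear in $B$ and $\nabla B$ with smooth coefficients. The last assertion of the next lemma is in the spirit of \cite{Ba}.

\begin{lemma}\label{le:ell}
Let $B\not\equiv0$ be a bending tensor on a connected open set where $\rank S\geq3$. Then $\square B\simeq0$, and hence $B$ has no zero of infinite order. If $n\geq4$, its zeros lie in a countable union of submanifolds of codimension two.
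\end{lemma}

\begin{proof}
We use an orthonormal frame and sum over repeated indices. Equation \eqref{eq:C2} and its trace read
$$
P_{ij,k}-P_{ik,j}=\eta_jS_{ik}-\eta_kS_{ij}+\omega_jB_{ik}-\omega_kB_{ij},\qquad P_{ik,k}=-S_{ik}\eta_k-B_{ik}\omega_k.
$$
We saw in the proof of Proposition \ref{prop:fund} that $d\eta\simeq0$. By the Ricci identity,
$$
P_{ij,kk}\simeq P_{ik,kj}+S_{ik}\eta_{j,k}-S_{ij}\eta_{k,k}\simeq-S_{ij}\dv\eta.
$$
Applying $\square$ to \eqref{eq:G}, we find that $G=\square B-(\dv\eta)I$ satisfies
$$
SX\wedge GY+GX\wedge SY\simeq0.
$$
The left side is an injective function of the symmetric tensor $G$. Indeed, if it vanishes then, in an eigenbasis of $S$ and without summation, $s_iG_{jk}=0$ and $s_iG_{jj}+s_jG_{ii}=0$ for distinct $i,j,k$. This forces $G=0$ when three of the $s_i$ are nonzero. Hence $G\simeq0$. Taking the trace gives $\dv\eta\simeq0$, and so $\square B\simeq0$.

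Let $n\geq4$ and let $x$ be a zero of order $m\geq 1$. Suppose that, in some normal coordinates at $x$, the leading Taylor term of $B$ is $x_1^mB_0$. Then \eqref{eq:C1} gives $dx_1\wedge B_0=\eta_0\wedge I$ for some $\eta_0$, whence $B_0=a\diag(1-n,1,\dots,1)$ with $a\neq0$. On the other hand, Lemma \ref{le:alg} applies to $B_0$. Since $\rank S(x)\geq3$, it shows that the spectrum of $B_0$ is symmetric about $0$, a contradiction. So the leading term is not a function of a single linear coordinate. Therefore two of the partial derivatives of order $m-1$ of the components of $B$ have independent differentials at $x$. Near $x$, their common zero set is a submanifold of codimension two that contains all the zeros of order $m$.
\end{proof}

We can now dispose of the alternative that is special to dimension four. Let $\E$ be the open set where $S$ and $B$ are both invertible. This is the set where $(b)$ holds, so it is empty if $n\geq5$.

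\begin{lemma}\label{le:four}
Let $B$ be a bending tensor on $M^4$ with $\E\neq\emptyset$. Then $\E$ is dense, and there is another bending tensor that is nonzero on a dense set and nowhere invertible.
\end{lemma}

\begin{proof}
Suppose that $S^2$ is not a multiple of $I$ at some point of $\E$. Near that point $B=\pm aI$ on orthogonal plane bundles $\Delta_\pm$, with $a>0$. Lemma \ref{le:ker}, applied to $B\mp aI$, gives first $\eta=\pm da$ on $\Delta_\pm$, and then
$$
\<X,\nabla_TT'\>=X(\log a)\<T,T'\>\quad\mbox{for }T,T'\in\Gamma(\Delta_\pm),\ X\in\Delta_\mp.
$$
Hence both distributions are totally geodesic for $a^2g^*$, which is therefore locally a product metric. In the basis of $(b)$, the combination $K_{13}-K_{14}-K_{23}+K_{24}$ of sectional curvatures depends only on the Weyl tensor. It vanishes for $a^2g^*$, and hence for $g^*$. But by \eqref{eq:gc} it equals $4a'a''\neq0$.

Thus, on $\E$, we have $S=\pm sI$ on orthogonal plane bundles $\Delta_\pm$, where $s>0$ is constant because $\tr S^2$ is. Moreover $B=B_++B_-$, where $B_\pm$ is traceless and vanishes on $\Delta_\mp$. By Lemma \ref{le:ker}, $\omega=0$ and the $\Delta_\pm$ are totally geodesic, hence parallel. For $X\in\Delta_\mp$, equation \eqref{eq:C1} gives $\nabla_XB_\pm=\eta(X)I$ on $\Delta_\pm$. Taking traces, we see that $\eta=0$ and that each $B_\pm$ is a Codazzi tensor. It follows that $B_\pm$ is a bending tensor on $\E$, with $P=\pm sB_\pm$ and $\eta=0$.

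Let $x$ be in the closure of $\E$. On a connected neighborhood $U$ of $x$, the tensor $S$ has two positive and two negative eigenvalues; let $\Delta_\pm$ be the corresponding plane bundles. At a point of $U\setminus\E$, either $B=0$, or $(a)$ holds with $b=0$ and $\Delta$ equal to $\Delta_+$ or $\Delta_-$. So the decomposition $B=B_++B_-$ holds on $U$, and $\E\cap U$ is the set where both terms are nonzero. Each $B_\pm$ is a bending tensor on $\E\cap U$, on the interior of $\{B_+=0\}$ and on the interior of $\{B_-=0\}$. The union of these three sets is dense in $U$, so $B_\pm$ is a bending tensor on $U$. By Lemma \ref{le:ell}, each $B_\pm$ is nonzero on a dense open subset of $U$. Hence $\E$ is dense in $U$.

The closure of $\E$ is therefore open, so it is all of $M^4$, and $B_+$ is the required tensor.
\end{proof}

Whenever $S=\lambda I$ and $B=bI$ on a subbundle $\Delta$ of rank $n-2$, we write $\bar S=S-\lambda I$ and $\bar B=B-bI$. Their traces are $-n\lambda$ and $-nb$. We also consider the curvature sphere congruence $\sigma=\xi+\lambda F$. If $\Delta$ is umbilical with mean curvature vector $\delta$, then Lemma \ref{le:ker} and \eqref{eq:str} give
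\be\label{eq:sigma}
(\omega-d\lambda)(X)=\<\bar SX,\delta\>,\qquad d_X\sigma=-\bar SX-\<\bar SX,\delta\>F.
\ee

\begin{lemma}\label{le:umb}
Let $n\geq4$, and suppose that on an open set $S=\lambda I$ and $B=bI$ on a subbundle $\Delta$ of rank $n-2$, with $B\neq0$ and $(\lambda,b)\neq(0,0)$ everywhere. Then $\Delta$ and $\Delta^\perp$ are umbilical.
\end{lemma}

\begin{proof}
By \eqref{eq:lb}, locally one of the tensors $\bar S$, $\bar B$, call it $D$, is traceless and nonzero, and the other, $D'$, has nonzero trace. Then $\Delta=\ker D$ is umbilical by Lemma \ref{le:ker}. By the same lemma $DC_T$ is symmetric and traceless. Hence $C_T=c_1I+c_2J$, where $J$ is a rotation of $\Delta^\perp$ by $\pi/2$. The tensor $D'C_T$ is symmetric too, so $c_2\tr D'=0$, that is, $c_2=0$.
\end{proof}

The models correspond to the subspaces $W\subset\Les^{n+3}$ of dimension $n-1$. If $W$ is nondegenerate, then $\Phi(p,y)$ is the line spanned by $p+y$, where $p\in\Q_\epsilon^3\subset W^\perp$ and $y\in\Q^{n-2}_{-\epsilon}\subset W$. If $W$ is degenerate, $\Phi$ is a Euclidean chart $\R^3\times\R^{n-2}$ whose point at infinity is $W\cap W^\perp$. In all cases the axis consists of the null lines contained in $W$ or $W^\perp$. At any other null line $\R F$, the fiber $\Phi(\{p\}\times\Q_{-\epsilon}^{n-2})$ has tangent space $W\cap F^\perp$ modulo $F$.

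The next result is due to Dajczer, Florit and Tojeiro \cite{DFT}. We include a proof because we need the subspace $W$.

\begin{lemma}\label{le:dft}
Let $n\geq4$, and suppose that on a connected open set $U$ we have $S=\lambda I$ on a subbundle $\Delta$ of rank $n-2$, with $\Delta$ and $\Delta^\perp$ umbilical. Then $\sigma$ is orthogonal on $U$ to a fixed subspace $W$ of dimension $n-1$. The set $f(U)$ misses the axis of the corresponding model, and $\Delta$ is tangent to its fibers. In particular, $f|_U$ is conformally surface-like.
\end{lemma}

\begin{proof}
Let $\delta$ and $\zeta$ be the mean curvature vectors of $\Delta$ and $\Delta^\perp$, and set $\hat Z=Z+\<Z,\delta+\zeta\>F$ for $Z\in TM$. Let $\hat N$ be the null vector orthogonal to $\sigma$ and to all $\hat Z$ with $\<\hat N,F\>=1$, and set $\beta_Z=-\<d\hat Z,\hat N\>$. For $T\in\Gamma(\Delta)$ and $X\in\Gamma(\Delta^\perp)$, equations \eqref{eq:str} and \eqref{eq:sigma} give $\<d\hat T,\hat X\>=0=\<d\hat T,\sigma\>$. Hence
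$$
d\hat T\equiv-T^\flat\hat N-\beta_TF\ \bmod\hat\Delta,\qquad d\hat X\equiv-X^\flat\hat N-\beta_XF\ \bmod\widehat{\Delta^\perp}\oplus\R\sigma.
$$
The exterior derivative of $\<d\hat T,\hat X\>=0$ gives $T^\flat\wedge\beta_X+\beta_T\wedge X^\flat=0$. So $\beta_T\in\spa\{T^\flat,X^\flat\}$ for every $X\neq0$, and therefore $\beta_T=aT^\flat$ for a function $a$.

Let $\nu=\hat N+aF$ and $W=\hat\Delta\oplus\R\nu$. Then $d\hat T\equiv-T^\flat\nu$ modulo $\hat\Delta$. Differentiating again, $T^\flat\wedge d\nu$ takes values in $W$ for every $T$. Since $\Delta$ has rank at least two, so does $d\nu$. Thus $W$ is constant. It is orthogonal to $\sigma$, we have $W\cap F^\perp=\hat\Delta$, and $F$ lies in neither $W$ nor $W^\perp$.
\end{proof}

For $f=\Phi\circ(h\times\mathrm{id})$ let $\Delta$ be tangent to the second factor, and extend tensors of $L^2$ by zero on $\Delta$. Computing \eqref{eq:def} in the product metric $g_0$ gives
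\be\label{eq:prod}
g^*=\phi^2g_0,\qquad\bar S=\phi^{-1}A^h,\qquad\delta=-\grad\log\phi,
\ee
where now $\phi$ is a function on $L^2$. In particular, $h$ is minimal if and only if $\lambda=0$.

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
Let $B$ be a bending tensor that vanishes on an open set. Then $\E=\emptyset$ by Lemma \ref{le:four}. By Aronszajn's theorem, it suffices to prove that $\square B\simeq0$ near every point $x$, and by Lemma \ref{le:ell} we may assume that $\rank S(x)=2$.

Near $x$ the largest and the smallest eigenvalues of $S$ are simple. Let $\Delta$ be the orthogonal complement of their eigenvectors. Where $B\neq0$, this is the subspace in $(a)$. So $B=bI$ on $\Delta$ for a smooth function $b$. On the open set $\{b\neq0\}$ we have $\lambda=0$, and by Lemmas \ref{le:umb} and \ref{le:dft} the hypersurface is there locally conformally surface-like with a minimal profile. Hence $b\equiv0$.

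Lemma \ref{le:ker} now gives $\eta(X)=\<BX,\nabla_TT\>$ for a unit section $T$ of $\Delta$, so that $\nabla\eta\simeq0$. By \eqref{eq:C1} and \eqref{eq:Peta}, $B_{ij,kk}\simeq B_{ik,kj}\simeq0$. The last assertion follows from Theorem \ref{thm:main}, whose proof does not use the present result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section $n\geq4$. Suppose that $\lambda$ is an eigenvalue of $S$ of constant multiplicity $n-2$ on an open set, with eigenbundle $\Delta$. By Lemma \ref{le:ker} and \eqref{eq:sigma}, locally $\sigma=s\circ\pi$, where $\pi$ is a submersion with connected fibers tangent to $\Delta$, and $s\colon L^2\to\Sf_{1,1}^{n+2}$ is a space-like surface with metric $\<\bar SX,\bar SY\>$. The vectors $F$ and $T\in\Delta$ are normal to $s$. For $X,Y\in\Delta^\perp$, the second fundamental form $\alpha$ of $s$ satisfies
\be\label{eq:alpha}
\<\alpha(\pi_*X,\pi_*Y),F\>=\<X,\bar SY\>,\qquad\<\alpha(\pi_*X,\pi_*Y),T\>=-\<C_TX,\bar SY\>.
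\ee
Thus the shape operator $A_F$ of $s$ corresponds to $(\bar S|_{\Delta^\perp})^{-1}$, and is traceless exactly where $\lambda=0$. The values of $F$ along a fiber of $\pi$ span the $n$-dimensional normal space of $s$, because their span contains $F$, $\Delta$ and $d_TT$. Therefore the mean curvature vector of $s$ vanishes at a point if and only if $\lambda$ vanishes along the fiber over it. Since $\<d_X\xi,d_Y\xi\>=\<SX,SY\>$, we conclude that
\be\label{eq:ii}
f\mbox{ satisfies }(ii)\iff\rank S=2\mbox{ everywhere}.
\ee
The implication from left to right holds also for $n=3$.

\begin{proposition}\label{prop:global}
Let $B$ be a bending tensor with $\E=\emptyset$ such that $\Omega=\{B\neq0\}$ is dense. Then either $\rank S=2$ everywhere, or $f$ is conformally surface-like and $B$ is a multiple of the identity on the tangent spaces of the fibers.
\end{proposition}

\begin{proof}
Let $V$ be the open set where the largest and the smallest eigenvalues of $S$ are simple. It contains all points where $\rank S=2$. By Lemma \ref{le:alg} and continuity, the other $n-2$ eigenvalues coincide on $V$; let $\Delta$ be their eigenbundle. On the open subset of $\Omega$ where $\rank S\geq3$, the tensor $B$ has rank two, and we set $\Delta=\ker B$. On $\Omega$ both definitions give the subspace in $(a)$. So $\Delta$ is a smooth subbundle over $M'=V\cup\Omega$, on which $S=\lambda I$ and $B=bI$. By Lemma \ref{le:ell}, the closed set $M^n\setminus M'$ lies in a countable union of submanifolds of codimension two. Hence $M'$ is connected.

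If $\lambda\equiv0$, then $\rank S=2$ everywhere. Assume otherwise, and let $\Sigma$ be the largest open subset of $M'$ where $\Delta$ and $\Delta^\perp$ are umbilical. By Lemma \ref{le:umb} and continuity, $\Sigma$ contains $\{\lambda\neq0\}$. We claim that $\Sigma$ is closed in $M'$.

Let $x\in M'$ be in the closure of $\Sigma$. We may assume that $\lambda(x)=0$, so that $x\in V$. Write $\sigma=s\circ\pi$ on a connected neighborhood $U\subset V$ of $x$, and let $A_F$ be the shape operator of $s$ given by $F$ along a section of $\pi$. Its eigenvalues $a_1$, $a_2$ have opposite signs, by the definition of $V$. The tensor
$$
G=\tr(A_F^2)I-(\tr A_F)A_F
$$
has eigenvalues $a_2(a_2-a_1)$ and $a_1(a_1-a_2)$, so it is positive definite, and $\tr(GA_F)=0$. We check that $\tr(GA_\nu)=0$ for every normal vector $\nu$ at every $y\in L^2$.

If the mean curvature vector of $s$ vanishes at $y$, this holds because $G(y)$ is a multiple of $I$. If it does not, the fiber over $y$ contains a point where $\lambda\neq0$, hence a point of $\Sigma$. By Lemma \ref{le:dft}, near $y$ the surface $s$ lies in a four-dimensional subspace. So $\alpha(y)$ takes values in a line, and every $A_\nu$ is a multiple of $A_F$.

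It follows that every height function $u=\<s,v\>$, $v\in\Les^{n+3}$, satisfies the elliptic equation
$$
\tr(G\hess u)+(\tr G)u=0.
$$
Since $U$ meets $\Sigma$, there is a subspace $W$ of dimension $n-1$ such that the height functions with $v\in W$ vanish on an open subset of $L^2$. By Aronszajn's theorem they vanish on $L^2$. Hence $\alpha$ takes values in a line at every point, and by \eqref{eq:alpha} every $C_T$ is a multiple of $I$ on $U$. Thus $U\subset\Sigma$, which proves the claim.

Therefore $\Sigma=M'$, and Lemma \ref{le:dft} gives one model for all of $M'$. By continuity, at every point outside $f^{-1}(\Gamma)$ the fiber of the model is tangent to $f$, and $B$ is a multiple of the identity on its tangent space. The composition of $\Phi^{-1}\circ f$ with the projection onto $\Q_\epsilon^3$ then has constant rank two, so locally $f=\Phi\circ(h\times\mathrm{id})$.
\end{proof}

\begin{lemma}\label{le:prof}
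Let $f=\Phi\circ(h\times\mathrm{id})$, with the notation of \eqref{eq:prod}. Let $B=bI+\phi^{-1}D$ be symmetric and traceless, with $D|_\Delta=0$. Then $B$ is a bending tensor if and only if $D$ is a Codazzi tensor of $L^2$ and
\be\label{eq:D}
\tr(A^hD)=0=\tr A^h\,\tr D.
\ee
\end{lemma}

\begin{proof}
We have $\tr\bar S\,\tr\bar B=n^2\lambda b$ and $\tr(\bar S\bar B)=\tr(SB)+n\lambda b$. So \eqref{eq:D} is equivalent to \eqref{eq:tr} and \eqref{eq:lb}. The relation between $\nabla$ and the connection $\nabla^0$ of $g_0$ gives
$$
d^\nabla\bar B=\phi^{-1}d^{\nabla^0}D+\bar\eta\wedge I,\qquad\mbox{where}\quad\bar\eta(X)=\<\bar BX,\delta\>.
$$
By Lemma \ref{le:ker}, equation \eqref{eq:C1} holds if and only if $\eta=db+\bar\eta$ and $d^{\nabla^0}D=0$. The last condition says that $D$ is constant along the fibers and is a Codazzi tensor of $L^2$. This proves necessity.

Conversely, \eqref{eq:D} implies that
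$$
\bar SX\wedge\bar BY+\bar BX\wedge\bar SY=\bigl(\tr\bar S\,\tr\bar B-\tr(\bar S\bar B)\bigr)X_{\Delta^\perp}\wedge Y_{\Delta^\perp}=0.
$$
Applying this to $\delta$ and using \eqref{eq:sigma}, we get $\bar\eta\wedge\bar S+(\omega-d\lambda)\wedge\bar B=0$. These two identities are \eqref{eq:G} and \eqref{eq:C2} for the triple $(\bar B,-\lambda\bar B,\bar\eta)$. The triple $(bI,-bS,db)$ also satisfies \eqref{eq:G}--\eqref{eq:C2}, by \eqref{eq:gc}, and hence so does the sum of the two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:fund} and Lemma \ref{le:four}, there is a bending tensor as in Proposition \ref{prop:global}. If $(ii)$ fails, then $f$ is conformally surface-like, by \eqref{eq:ii}. By Lemma \ref{le:prof}, each profile carries a Codazzi tensor $D$ that satisfies \eqref{eq:D} and is nonzero on a dense set.

Near a point where $\tr A^h\neq0$, the tensor $D$ is isothermic. A point where $\tr A^h=0$ is not umbilical for $h$, because $f$ has no umbilical points. Near such a point, write the metric of $h$ as $g_{11}du^2+g_{22}dv^2$ in curvature line coordinates. The condition for a local isothermic tensor to exist is
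\be\label{eq:iso}
(\log(g_{11}/g_{22}))_{uv}=0.
\ee
It holds where $\tr A^h\neq0$. It also holds on the interior of $\{\tr A^h=0\}$, since minimal surfaces are isothermic. So it holds on a whole neighborhood of the point, and we choose an isothermic tensor there. Isothermic tensors are locally unique up to a constant factor away from umbilical points, so all these choices agree on overlaps up to locally constant factors. This proves $(i)$.

For the converse let $M^n$ be simply connected, and assume first that $(ii)$ holds. Let $J$ be a rotation by $\pi/2$ of the plane bundle $(\ker S)^\perp$, extended by zero. Then $B=SJ$ is symmetric, nowhere zero, and satisfies \eqref{eq:tr}. With $P=0$ and $\eta=\omega\circ J$, the form \eqref{eq:theta} is $\theta(X)=-\xi\wedge d_{JX}\xi$. Since $S^2$ is a multiple of $I$ on $(\ker S)^\perp$, the tensor $J$ projects to the complex structure of $s$. So $\theta$ is locally the pullback of $\pm s\wedge*ds$, which is closed because the Laplacian of $s$ equals $-2s$. Hence $B$ is a bending tensor, and Proposition \ref{prop:fund} applies.

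Assume now that $(i)$ holds. By Lemma \ref{le:prof}, the isothermic tensors give local bending tensors $\phi^{-1}D$ outside $f^{-1}(\Gamma)$. They are nonzero on dense sets and agree up to locally constant factors. We show that there is such a tensor also near a point $x$ with $f(x)\in\Gamma$.

The isometries of $\Q_{-\epsilon}^{n-2}$ act on the model as Moebius transformations. The vector fields that generate this action are tangent to $f$, so they induce Killing fields of $g^*$. If $\epsilon=0$ or $1$, one of them becomes a nonzero constant field when $f(x)$ is sent to infinity. The corresponding Killing field is nonzero and vanishes to second order at $x$, which is impossible. So $\epsilon=-1$.

After a Moebius transformation, the action is that of $SO(n-1)$ on $\R^2\times\R^{n-1}$, and near $x$ the hypersurface is an invariant graph $x_2=k(x_1,|y|^2)$ with $k$ smooth. The profile is the part $r>0$ of the surface $x_2=k(x_1,r^2)$ in $\R^3$, with the half-space regarded as $\Q^3_{-1}$. At $f(x)$ the principal curvatures of this surface are those of $f$, so they are distinct. By continuity and symmetry, \eqref{eq:iso} holds across the curvature line $r=0$. Choose conformal curvature line coordinates $(u,v)$ with $v=0$ on that line. The reflection in $r$ acts as $(u,v)\mapsto(u,-v)$, so $u$ and $v/r$ are smooth functions of $(x_1,r^2)$. As a bilinear form for $g^*$, our tensor is a constant multiple of $\phi\,du\,dv$. Here $\phi/r$ is smooth, being the factor in \eqref{eq:def} for the Euclidean metric. With $r=|y|$, the forms $du$ and $r\,dv$ are smooth on $M^n$ near $x$. So the tensor extends smoothly, and the extension is a bending tensor by continuity. Since $f^{-1}(\Gamma)$ is a curve, it does not separate open sets, and the agreement up to locally constant factors persists.

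These local bending tensors define a flat real line bundle over $M^n$. It has a nonzero parallel section because $M^n$ is simply connected. This section is a global bending tensor that is nonzero on a dense set, and Proposition \ref{prop:fund} completes the proof.
\end{proof}

\begin{remark}\label{re:helicoid}
On the helicoid $(u\cos v,u\sin v,v)$, the tensor $\mu(v)\sqrt{1+u^2}\,dv^2$ is Codazzi and satisfies \eqref{eq:D} for every function $\mu$. Take $\mu\not\equiv0$ with compact support. By Lemma \ref{le:prof}, the cylinder over the helicoid has a non-trivial bending that is trivial on an open set. On that set the hypersurface can be perturbed at will. So both conclusions of Theorem \ref{thm:ucp} fail without its hypothesis.
\end{remark}

\section{Proof of Theorem \ref{thm:channel}}

Let $f\colon M^3\to\R^4$ have a double principal curvature, with eigenbundle $\Delta$. For a suitable orientation $\bar S=S+I/3$ is the orthogonal projection onto $\Delta^\perp$. Let $e$ be a local unit section of $\Delta^\perp$. By Lemma \ref{le:ker}, $\omega=ke^\flat$ for a function $k$, and $\Delta$ is umbilical with mean curvature vector $ke$. The map $\sigma=\xi-F/3$ satisfies $d\sigma=-e^\flat\,(e+kF)$. So it is locally a unit-speed curve $\sigma(t)$ with $dt=e^\flat$, and
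$$
\<F,\sigma\>=\<F,\sigma'\>=0,\qquad\<F,\sigma''\>=1.
$$
Let $\Theta_t\colon\Les^4\to\{\sigma,\sigma'\}^\perp$ be isometries that are parallel in the normal connection of the curve, and let $\Psi$ be the standard isometric embedding of $\mathbb C$ into the light cone of $\Les^4$. Then $F=w^{-1}\Theta_t\Psi(z)$ in local coordinates $(t,z=x+iy)$, where $w=\<\Theta_t\Psi(z),\sigma''(t)\>>0$. It follows that
\be\label{eq:chan}
g^*=dt^2+w^{-2}|dz|^2,\qquad e=\partial_t,\qquad k=w_t/w,
\ee
and that each $w(t,\cdot)$ belongs to $\spa\{1,x,y,x^2+y^2\}\cong\Les^4$. We work on the product of an interval and a disc.

\begin{proposition}\label{prop:chan}
The bending tensors are given, as bilinear forms, by
$$
2\,dt\,d\chi+q\,dz^2+\bar q\,d\bar z^2,
$$
where $\chi$ is real, $q$ is holomorphic, both are independent of $t$, and
\be\label{eq:key}
w\chi_{zz}+2w_z\chi_z=q\,w_t.
\ee
The same holds after any holomorphic change of $z$, with $w$ defined by \eqref{eq:chan}.
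\end{proposition}

\begin{proof}
Condition \eqref{eq:tr} means that $Be=v\in\Delta$ and $BX=\<v,X\>e+QX$ for $X\in\Delta$, where $Q$ is symmetric and traceless with $Qe=0$. In dimension three \eqref{eq:G} is equivalent to its contraction, which gives $P=SB+BS=B/3-Q$. In the presence of \eqref{eq:C1}, equation \eqref{eq:C2} becomes
\be\label{eq:Q}
d^\nabla Q=\eta\wedge\bar S+\omega\wedge B.
\ee
Let $\nabla'$ be the connection of the leaves of $\Delta$. For $X,Y\in\Gamma(\Delta)$ we have $\nabla_ee=0$, $\nabla_Xe=-kX$ and $\nabla_XY=\nabla'_XY+k\<X,Y\>e$. Therefore
\begin{align*}
d^\nabla Q(X,Y)&=d^{\nabla'}Q(X,Y),\qquad d^\nabla Q(e,X)=(\nabla_eQ-kQ)X,\\
d^\nabla(B-Q)(X,Y)&=dv^\flat(X,Y)e+k(\<v,X\>Y-\<v,Y\>X),\\
d^\nabla(B-Q)(e,X)&=\<\nabla_ev-2kv,X\>e-\nabla'_Xv.
\end{align*}
So \eqref{eq:Q} says that $Q$ is Codazzi on the leaves, that $\nabla_eQ=2kQ$, and that $\eta(X)=k\<v,X\>$. Then \eqref{eq:C1} says that $v^\flat$ is closed on the leaves, that $\nabla_ev=kv$, and that $\nabla'v=kQ-\eta(e)I$.

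Since $\nabla_e\partial_z=-k\partial_z$, the equations for $\nabla_eQ$ and $\nabla_ev$ mean that the forms $\<Q\cdot,\cdot\>$ and $v^\flat$ have coefficients independent of $t$. Thus $\<Q\cdot,\cdot\>=q\,dz^2+\bar q\,d\bar z^2$ and $v^\flat=d\chi$ as stated. The trace of the remaining equation defines $\eta(e)$, and its traceless part is $\chi_{zz}+2(w_z/w)\chi_z=kq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:channel}]
By Lemma \ref{le:ell}, the bending is non-trivial on every open subset. So \eqref{eq:key} has a solution with $(q,d\chi)\not\equiv0$. Let $E$ be the real span of the functions $w(t,\cdot)$.

Suppose that $\dim E\geq2$. The operator $\varphi\mapsto\varphi\chi_{zz}+2\varphi_z\chi_z$ maps $E$ into $qE$. If $q\equiv0$, it annihilates $E$. Then $\chi_z(\varphi/\varphi_0)_z=0$ for all $\varphi\in E$, where $\varphi_0=w(t_0,\cdot)$, and so $\chi$ is constant, a contradiction. Hence $q\not\equiv0$, and there is a linear map $\Lambda\colon E\to E$ with
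\be\label{eq:Lambda}
\varphi\chi_{zz}+2\varphi_z\chi_z=q\,\Lambda\varphi,\qquad w_t=\Lambda w.
\ee
Moreover $\chi$ is not constant, since otherwise $w_t=0$. From \eqref{eq:Lambda},
$$
2\chi_z\varphi_0^2(\varphi/\varphi_0)_z=q\,(\varphi_0\Lambda\varphi-\varphi\Lambda\varphi_0).
$$
The last factor is real. So on the nonempty open set where $q\chi_z\neq0$, the gradients of all the quotients $\varphi/\varphi_0$ are parallel to each other. If $\dim E\geq3$, two of these quotients would define a central projection of the round sphere in $\R P^3$ to a plane, and such a projection has rank two on a dense set. Hence $\dim E=2$.

If $\dim E=1$, enlarge $E$ arbitrarily to a plane in $\Les^4$. In either case, according to its causal type and after a Moebius change of $z$, the plane $E$ is spanned by $\{1,x\}$, $\{x,y\}$ or $\{1,|z|^2\}$. In the last two cases substitute $e^{iz}$ and $e^z$, respectively, for $z$. Away from at most two points of the disc, we obtain local coordinates in which \eqref{eq:chan} holds and
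$$
E=\{\varphi(x):\varphi''+\epsilon\varphi=0\},
$$
with $\epsilon=0$, $1$ and $-1$, respectively. By \eqref{eq:prod}, $f$ has the same $g^*$ and $S$ as the conformally surface-like hypersurface with profile $h_w$. By Wang's theorem they differ by a Moebius transformation. If the original space $E$ was a line, we are in case $(A)$.

Otherwise we may assume, on passing to an open and dense subset, that $q\neq0$. Then $\Lambda\varphi=p\varphi'+r\varphi$, with $p=\chi_z/q$ and $r=\chi_{zz}/q$. Since $\Lambda$ preserves $E$ and the Wronskian of $E$ never vanishes, $p$ and $r$ are real functions of $x$. The condition $\Lambda\varphi\in E$ then reads
\be\label{eq:pr}
p''+2r'=0,\qquad r''=2\epsilon p'.
\ee

If $p$ is constant, so is $r=a$, and $w_t=\Lambda w$ gives $w=e^{at}\varphi(x+pt)$. These functions of $x$ span a plane exactly under the conditions in $(B)$.

If $p$ is not constant, we use that $\chi_{z\bar z}=qp'/2$ is real. The holomorphic function $q$ is then real on an open set, hence constant, and $r=p'/2$. By \eqref{eq:pr}, $p''=0$ and $\epsilon=0$. After translating $x$ we have $p=2ax$ and $r=a\neq0$. Thus $\Lambda1=a$ and $\Lambda x=3ax$, which gives $(C)$.

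Conversely, the following are non-trivial solutions of \eqref{eq:key}:
$$
\begin{array}{lll}
(A)&q=0,&\chi=\int\varphi^{-2}dx;\\[1ex]
(B)&q=q_0e^{az/p},\ q_0\in\mathbb C\setminus\{0\},\quad&\chi=2p\,\mathrm{Re}\int q\,dz;\\[1ex]
(C)&q=1,&\chi=2ax^2.
\end{array}
$$

It remains to compare with Theorem \ref{thm:main}. Since $\rank S=3$, condition $(ii)$ never holds. By \eqref{eq:iso}, a profile $h_w$ is isothermic if and only if $(\log w)_{tx}=0$, that is, if and only if $\omega=(w_t/w)dt$ is closed. This is so in case $(A)$. Now let a hypersurface with a double principal curvature satisfy $(i)$ for any model. Locally, its profile is either an isothermic surface $h_w$, or it is umbilical, in which case $S$ is parallel and $\omega=0$. So $d\omega=0$ in either case. But in cases $(B)$ and $(C)$, respectively,
$$
(\log w)_{tx}=-p\,\frac{(\varphi')^2+\epsilon\varphi^2}{\varphi^2}\qquad\mbox{and}\qquad(\log w)_{tx}=\frac{2ac_1c_2e^{4at}}{w^2},
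$$
and these functions never vanish.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

The examples are invariant under a two-dimensional group of spiral motions. They have a conformal deformation reminiscent of Bour's deformation of helicoidal surfaces, and we choose the generating curve so that this deformation preserves the Moebius metric to first order.

The map $(r,z)\mapsto e^{z_0}(e^{iz_1}\cos r,e^{iz_2}\sin r)$ is a local conformal diffeomorphism from $(0,\pi/2)\times\R^3$ into $\R^4$ for the metric
$$
dr^2+G_r,\qquad G_r=dz_0^2+\cos^2r\,dz_1^2+\sin^2r\,dz_2^2.
$$
In this section $\<\,,\,\>$ and $\tilde\nabla$ refer to this metric. Let $\Lambda=\diag(0,-\tan r,\cot r)$. For vector fields $X,Y$ tangent to $\R^3$ that depend only on $r$,
\be\label{eq:amb}
\tilde\nabla_XY=-\<\Lambda X,Y\>\partial_r,\qquad\tilde\nabla_X\partial_r=\Lambda X,\qquad\tilde\nabla_{\partial_r}\partial_r=0.
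\ee
Let $\Pi=\{z_0+z_1+z_2=0\}$ and let $\nu(r)$ be its unit normal for $G_r$, which is a multiple of $\nu_0=(1,\sec^2r,\csc^2r)$. With respect to $\Pi\oplus\R\nu$, write
$$
\Lambda=\begin{pmatrix}\Lambda_\Pi&\mu\\ \mu^t&\kappa\end{pmatrix}.
$$
The eigenvalues of $\Lambda$ are distinct and $\nu$ is not an eigenvector, so $\mu\in\Pi$ is nonzero.

Given a function $q(r)$ with $0\leq q<1$, set $p=\sqrt{1-q^2}$ and
$$
f_q(r,y)=\Bigl(r,\ y+\int_{r_0}^r\frac qp\,\nu\,dr\Bigr),\qquad y\in\Pi.
$$
The induced metric is $p^{-2}dr^2+G_r|_\Pi$. The vector $e=p\,\partial_r+q\nu$ is a unit tangent vector orthogonal to $\Pi$, and $p\nu-q\,\partial_r$ is a unit normal. By \eqref{eq:amb}, the shape operator with respect to $\Pi\oplus\R e$ is
\be\label{eq:Aq}
A_q=\begin{pmatrix}q\Lambda_\Pi&\mu\\ \mu^t&q'+q\kappa\end{pmatrix}.
\ee

\begin{proposition}\label{prop:ex}
If $q>0$ and $q'/q=\pm\sqrt{1+\tan^2r+\cot^2r}$, then $f_q$ is infinitesimally Moebius bendable. It has a bending tensor that is, at each point, a positive multiple of the traceless part of
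$$
K=\begin{pmatrix}\Lambda_\Pi&q\mu\\ q\mu^t&\kappa-q'/q\end{pmatrix}.
$$
\end{proposition}

\begin{proof}
For $m$ near $1$, define $q_m>0$ by $q_m^2=1-p^2/m$, and consider the immersion $(r,y)\mapsto f_{q_m}(r,\sqrt m\,y)$. Its induced metric is $m$ times that of $f_q$. So its Moebius invariants are given by \eqref{eq:def}, with $g$ the metric of $f_q$ and $A=\sqrt m\,A_{q_m}$. Since $\sqrt m\,q_m=\sqrt{m-1+q^2}$, equation \eqref{eq:Aq} gives
$$
\frac{\partial}{\partial m}\Big|_{m=1}\sqrt m\,A_{q_m}=\frac1{2q}K.
$$
Hence the Moebius metric is stationary at $m=1$ if and only if
$$
\tr(A_qK)-\frac13\tr A_q\,\tr K=q\Bigl(\tr\Lambda^2-\frac13(\tr\Lambda)^2-\frac23(q'/q)^2\Bigr)
$$
vanishes. This is the stated equation for $q$. The derivative of $S$ is then the traceless part of $K/(2q\phi)$, which is nowhere zero because $\mu\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
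First consider $f_0(r,y)=(r,y)$. Its principal curvatures are $0$ and $\pm|\mu|$. The corresponding principal directions are a unit vector $v\in\Pi$ orthogonal to $\mu$, and $\mu/|\mu|\pm e$. Since $\nu_0'=-2\Lambda\nu_0$, the vector $\mu$ lies in $\spa\{\nu_0,\nu_0'\}$. The projective curve $[\nu_0]$ is an arc of the nondegenerate conic $z_1z_2=z_0(z_1+z_2)$, whose tangent lines have no common point. So the direction of $\mu$ is not constant, and we fix $r_0$ where $\mu$ and $\mu'$ are independent. Then the distribution $v^\perp=\spa\{\partial_r,\mu\}$ fails the Frobenius condition at $r_0$.

We also have $\<\Lambda v,\mu\>\neq0$. Otherwise, since $\<\Lambda v,\nu\>=\<v,\mu\>=0$, the vector $v$ would be an eigenvector of $\Lambda$, whereas $\Pi$ contains no coordinate axis.

Now let $q$ be a solution of the equation in Proposition \ref{prop:ex} with $q(r_0)=c>0$. As $c\to0$, the real analytic hypersurfaces $f_q$ converge smoothly to $f_0$ near $r_0$. We check the assertions for small $c$, on a small interval around $r_0$.

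The principal curvatures of $f_q$ are distinct, and the distribution orthogonal to the middle principal direction is nowhere integrable. A conformally surface-like hypersurface with three distinct principal curvatures has curvature line coordinates off the axis. So $f_q$ is conformally surface-like on no open subset.

By \eqref{eq:Aq}, the determinant of the traceless part of $A_q$ at $r_0$ is
$$
-c\,|\mu|^2\Bigl(\<\Lambda v,v\>-\frac13\tr\Lambda-\frac{q'}{3q}\Bigr)+O(c^2).
$$
For at least one of the two signs of $q'/q$ the expression in parentheses is nonzero. With that sign $\rank S=3$, so $(ii)$ holds on no open subset.

Finally, a principal direction is fixed to first order exactly when it is an eigenvector of $K$. As $c\to0$, the tensor $K$ tends to a tensor $K_0$ with $\<K_0v,\mu\>\neq0$ and $\<K_0v,e\>=0$. None of the vectors $v$ and $\mu/|\mu|\pm e$ is an eigenvector of $K_0$. So for small $c$ no principal direction of $f_q$ is an eigenvector of $K$.
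\end{proof}

\end{document}
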